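\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{cite}

\def\bx{{\bf x}}
\def\bw{{\bf w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal Network Beamforming by Splitting the Receiver Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about power control in amplify-and-forward relay networks in which every node has a power limit of its own. Jing and Jafarkhani found the relay powers that maximize the receive SNR. We give a short proof of their theorem. The receiver noise is divided into shares, one for each relay. For any division, one use of the Cauchy--Schwarz inequality bounds the SNR of every feasible power vector, and for one explicit division the Jing--Jafarkhani vector meets the bound. No derivatives, duality theorems, or comparisons of candidate solutions are needed. The proof also shows that the optimum is unique.

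Networks with a direct link are treated next. The same argument gives the optimal relay powers. It also shows that the best SNR is concave in the fraction of power that the transmitter spends during the first step, so the globally optimal fraction can be located by bisection.
\end{abstract}

\section{Introduction}
Single-antenna devices can resist fading by relaying each other's signals. If the channels are known, amplify-and-forward relays can align their phases and act as one array. They should not all transmit at full power, however, since each of them forwards noise along with the signal. Under a limit on the total relay power, the best gains were found by Larsson \cite{lar}; see also \cite{GoJa}. Under a separate limit at each relay, they were found by Jing and Jafarkhani \cite{JJ}. Their main theorem ranks the relays, lets those ahead of an explicit stopping index use full power, and gives the gains of the others in closed form.

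The proof in \cite{JJ} cuts the feasible set by spheres and divides the range of the radius into intervals. Three lemmas solve the resulting subproblems by a perturbation argument and by differentiation, after which the candidate solutions are compared. Later papers on two-way and multiple-antenna relaying \cite{ZZC,TCLW} quote the theorem as it stands. Other treatments rest on optimality conditions. In \cite{ZWPO}, individual and total power limits are imposed together, and a distributed algorithm is derived from the Karush--Kuhn--Tucker (KKT) conditions. In \cite{AJC}, a solution of the same form as in \cite{JJ} is reached by derivative tests on the faces of the feasible set and an iterative saturation procedure. Similar threshold rules arise in over-the-air computation \cite{CZXH,LZLV}, where the transmit powers are optimized for a fixed receiver scaling and the scaling is optimized afterwards.

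In this paper, we prove the theorem of \cite{JJ} in full by writing down an upper bound that its solution attains. Two known ideas lie behind the bound. The first comes from the total-power problem \cite{lar,GoJa}: the power constraint can be used to absorb the receiver noise into a quadratic form. The second is to replace individual constraints by a weighted sum of them. It underlies the dualities with uncertain noise of Yu and Lan \cite{YuLan} and, closest to the present work, of Dong, Liang, and Xiao \cite{DLX}, who treat a multiple-antenna relay and determine the weights numerically. Our contribution is the observation that, for the problem of \cite{JJ}, the right weights can be read off from the statement of the theorem and checked in a few lines. We have not seen this proof elsewhere. It uses no result from the papers above.

The next section sets up the model. Section \ref{sec-PL} contains the proof, a discussion, and an example. Section \ref{sec-DL} extends the argument to networks with a direct link (DL), and Section \ref{sec-conclusion} concludes.

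\section{Relay Network Model and Problem Statement}
\label{sec-model}
We use the model of \cite{JJ}. A transmitter with power limit $P_0>0$ reaches a receiver through $R$ relays with power limits $P_1,\dots,P_R>0$. Relay $j$ has incoming channel $f_j$ and outgoing channel $g_j$. The DL, when present, has channel $f_0$. As in \cite{JJ}, the channels are nonzero, the symbol $s$ has unit power, and the noises are independent with unit variance.

In the first step, the transmitter sends $\alpha_0\sqrt{P_0}s$. In the second step, relay $j$ multiplies what it received by a gain of magnitude $x_j\sqrt{P_j/(1+\alpha_0^2|f_j|^2P_0)}$, thereby spending power $x_j^2P_j$. If there is a DL during this step, the transmitter also sends $s$ with amplitude $\beta_0\sqrt{P_0}$; otherwise $\beta_0=0$. The constraints are $\alpha_0^2+\beta_0^2\le1$ and $\bx=(x_1,\dots,x_R)\in[0,1]^R$.

The phases of the gains do not affect the noise power. By the triangle inequality, it is therefore best to make all copies of $s$ arrive in phase. The receive SNR of the second step is then
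\begin{equation}
P_0\,\frac{\left(b_0+\sum_{j=1}^R b_jx_j\right)^2}{1+\sum_{j=1}^R a_j^2x_j^2},
\label{snr}
\end{equation}
where $b_0=\beta_0|f_0|$ and, for $j=1,\dots,R$,
\[
a_j=\frac{|g_j|\sqrt{P_j}}{\sqrt{1+\alpha_0^2|f_j|^2P_0}},\qquad b_j=\alpha_0|f_j|a_j .
\]

Without a DL, $b_0=0$. As $\alpha_0$ grows, each $b_j$ increases and each $a_j$ decreases, so $\alpha_0=1$ is optimal. What remains is to maximize
\begin{equation}
\eta(\bx)=\frac{\left(\sum_{j=1}^R b_jx_j\right)^2}{1+\sum_{j=1}^R a_j^2x_j^2}
\qquad\mbox{over}\quad \bx\in[0,1]^R .
\label{problem}
\end{equation}

\section{Optimal Relay Power Control}
\label{sec-PL}
The whole proof is in Section \ref{sec-result}, and it holds for arbitrary positive numbers $a_j,b_j$. Section \ref{sec-discussion} interprets it, and Section \ref{sec-example} illustrates it.

\subsection{Analytical Result}
\label{sec-result}
Let $\phi_j=b_j/a_j^2$. Number the relays so that $\phi_1\ge\cdots\ge\phi_R$, breaking ties arbitrarily, and set $\phi_{R+1}^{-1}=\infty$. For $i=1,\dots,R$, define
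\[
\lambda_i=\frac{1+a_1^2+\cdots+a_i^2}{b_1+\cdots+b_i}.
\]
These are the quantities of \cite{JJ}, with the ordering permutation absorbed into the labels.

\begin{lemma}
\label{lemma-bound}
Let $w_1,\dots,w_R\ge0$ have sum $1$. For every $\bx\in[0,1]^R$,
\[
\eta(\bx)\le\sum_j\frac{b_j^2}{a_j^2+w_j}.
\]
Equality holds if and only if {\rm(a)} $\bx$ is a multiple of the vector with entries $b_j/(a_j^2+w_j)$, and {\rm(b)} $x_j=1$ whenever $w_j>0$.
\end{lemma}

\begin{proof}
We have
\[
\Bigl(\sum_j b_jx_j\Bigr)^2
\le\Bigl(\sum_j\frac{b_j^2}{a_j^2+w_j}\Bigr)\sum_j(a_j^2+w_j)x_j^2
\le\Bigl(\sum_j\frac{b_j^2}{a_j^2+w_j}\Bigr)\Bigl(1+\sum_ja_j^2x_j^2\Bigr).
\]
The first step is the Cauchy--Schwarz inequality, which is tight exactly under (a). The second is $\sum_jw_jx_j^2\le\sum_jw_j=1$, which is tight exactly under (b).
\end{proof}

The following is Theorem 1 of \cite{JJ}, with uniqueness made explicit.

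\begin{theorem}
\label{thm-main}
Let $k$ be the smallest $i\in\{1,\dots,R\}$ such that $\lambda_i<\phi_{i+1}^{-1}$. The unique solution of (\ref{problem}) is
\[
x_j^*=\begin{cases}1, & j\le k,\\ \lambda_k\phi_j, & j>k.\end{cases}
\]
\end{theorem}

\begin{proof}
The index $k$ exists because $i=R$ qualifies. Choose
\begin{equation}
w_j=\begin{cases}\lambda_kb_j-a_j^2, & j\le k,\\ 0, & j>k.\end{cases}
\label{weights}
\end{equation}
These numbers have sum $1$ by the definition of $\lambda_k$. They are also nonnegative. If $k=1$, then $w_1=1$. If $k>1$, minimality gives $\lambda_{k-1}\ge a_k^2/b_k$. Adding the numerators and the denominators of these two fractions yields $\lambda_k$, which thus lies between them. Hence $\lambda_k\ge a_k^2/b_k\ge a_j^2/b_j$ for all $j\le k$.

By (\ref{weights}), $x_j^*=\lambda_kb_j/(a_j^2+w_j)$ for every $j$, so $\bx^*$ satisfies (a) and (b). It is feasible, since $\lambda_k\phi_j\le\lambda_k\phi_{k+1}<1$ for $j>k$. Thus $\bx^*$ attains the bound of Lemma \ref{lemma-bound} and is optimal. Any maximizer must attain the same bound, so it is a multiple of $\bx^*$ by (a), and the multiple is $1$ by (b).
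\end{proof}

\subsection{Discussion}
\label{sec-discussion}
The bound has a physical meaning. The term $P_0b_j^2/(a_j^2+w_j)$ is the SNR that relay $j$ would deliver alone, at full power, to a receiver with noise variance $w_j$. The sum of these terms is the SNR obtained by maximum ratio combining of $R$ such receivers. We have shown that network beamforming achieves exactly this SNR for the least favorable division of the noise:
\begin{equation}
\max_{\bx\in[0,1]^R}\eta(\bx)
=\min_{w_j\ge0,\ \sum_jw_j=1}\ \sum_{j=1}^R\frac{b_j^2}{a_j^2+w_j}
=\frac{1}{\lambda_k}\sum_{j\le k}b_j+\sum_{j>k}\frac{b_j^2}{a_j^2}.
\label{minimax}
\end{equation}

The choice (\ref{weights}) is dictated by the lemma. Conditions (a) and (b) force $a_j^2+w_j=\lambda b_j$, with a common $\lambda$, wherever $w_j>0$. Requiring the shares to add up to $1$ then produces the formula for $\lambda_i$. The outcome is water-filling: $\lambda_k$ is the unique root of
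\[
\sum_{j=1}^R\max\{\lambda b_j-a_j^2,\,0\}=1,
\qquad\mbox{and}\qquad x_j^*=\min\{1,\lambda_k\phi_j\}.
\]
So a relay needs only its own $\phi_j$ and the number $\lambda_k$. Once the $\phi_j$ are sorted, $k$ is found in one pass with two running sums, as in \cite{JJ}.

Up to a common factor, the $w_j$ are the Lagrange multipliers of the constraints $x_j^2\le1$. A proof through the KKT conditions has to differentiate $\eta$, separate interior from boundary coordinates, solve for $\lambda$, and justify global optimality although $\eta$ need not be concave. It then still has to match its solution with the index $k$. Above, only this last task remains, and Lemma \ref{lemma-bound} replaces all the others.

\subsection{Numerical Example}
\label{sec-example}
Let $R=3$, $a_1=a_2=a_3=1$, and $(b_1,b_2,b_3)=(4,3,1)$. Then $\lambda_1=1/2\ge\phi_2^{-1}$ and $\lambda_2=3/7<\phi_3^{-1}$. Thus $k=2$, $\bx^*=(1,1,3/7)$, and $\bw=(5/7,2/7,0)$. The two sides of the bound are
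\[
\eta(\bx^*)=\frac{(52/7)^2}{156/49}=\frac{52}{3}
\qquad\mbox{and}\qquad
\frac{16}{12/7}+\frac{9}{9/7}+1=\frac{52}{3}.
\]
Full power at all three relays gives only $16$.

\section{Networks with a Direct Link}
\label{sec-DL}
We now go through the three scenarios of \cite{JJ}. Nothing in this section is needed for Theorem \ref{thm-main}.

\subsection{Direct Link in the First Step Only}
Combining the two received signals adds $\alpha_0^2P_0|f_0|^2$ to (\ref{snr}), in which $b_0=0$. The extra term increases with $\alpha_0$ and does not involve $\bx$. Hence, as noted in \cite{JJ}, $\alpha_0=1$ and Theorem \ref{thm-main} remain optimal.

\subsection{Direct Link in the Second Step Only}
Since (\ref{snr}) increases with $\beta_0$, we take $\beta_0=\sqrt{1-\alpha_0^2}$. Fix $\alpha_0\in(0,1)$, so that $b_0>0$. Number the relays by decreasing $\phi_j=b_j/a_j^2$ as before, and for $i=0,\dots,R$ define
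\[
\hat\lambda_i=\frac{1+\sum_{j=1}^ia_j^2}{b_0+\sum_{j=1}^ib_j}.
\]
The next statement is Theorem 2 of \cite{JJ}.

\begin{theorem}
\label{thm-DL}
Let $k$ be the smallest $i\in\{0,\dots,R\}$ such that $\hat\lambda_i<\phi_{i+1}^{-1}$. Then (\ref{snr}) is maximized by $x_j=1$ for $j\le k$ and $x_j=\hat\lambda_k\phi_j$ for $j>k$.
\end{theorem}

\begin{proof}
Regard the DL as a noiseless relay with index $0$, $a_0=0$, and $x_0=1$. Lemma \ref{lemma-bound} and its proof hold with all sums starting at $j=0$, provided $w_0>0$. Take $w_j=\hat\lambda_kb_j-a_j^2$ for $0\le j\le k$ and $w_j=0$ for $j>k$. These numbers have sum $1$, and $w_0>0$. If $k\ge1$, then $\hat\lambda_k$ lies between $\hat\lambda_{k-1}$ and $a_k^2/b_k$, and $\hat\lambda_{k-1}\ge a_k^2/b_k$ by minimality. So $w_1,\dots,w_k\ge0$. Finally, $\hat\lambda_kb_j/(a_j^2+w_j)$ equals $1$ for $0\le j\le k$ and $\hat\lambda_k\phi_j<1$ for $j>k$. The stated vector is therefore feasible and attains the bound.
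\end{proof}

\subsection{Direct Link in Both Steps, and the Transmitter's Power Split}
A DL in both steps again adds $\alpha_0^2P_0|f_0|^2$ to the SNR, so Theorem \ref{thm-DL} gives the relay powers for fixed $\alpha_0$. It remains to choose $\alpha_0$, both here and in the previous scenario. In \cite{JJ}, this is done by optimizing $\alpha_0$ and $\bx$ alternately, without a proof that the result is globally optimal. Our bound settles this point for the interior fixed points of the alternation.

Write $u=\alpha_0^2$, $F_j=P_0|f_j|^2$, and $G_j=P_j|g_j|^2$. Let $\epsilon=1$ if the DL is present in both steps and $\epsilon=0$ if it is present in the second only. Let $T(u,\bx)$ be the total SNR, that is, $\epsilon uF_0$ plus (\ref{snr}) with $\beta_0=\sqrt{1-u}$. For shares $w_0>0$ and $w_1,\dots,w_R\ge0$ with sum $1$, the bound used in Theorem \ref{thm-DL} reads
\begin{equation}
T(u,\bx)\le U(u,\bw):=\epsilon uF_0+\frac{(1-u)F_0}{w_0}
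+\sum_{j=1}^R\frac{uF_jG_j}{G_j+w_j+w_jF_ju}.
\label{U}
\end{equation}
It holds for $0<u<1$ and, by continuity, for $u=0$ and $u=1$.

\begin{theorem}
\label{thm-concave}
The function $S(u)=\max_{\bx}T(u,\bx)$ is concave on $[0,1]$. Moreover, suppose that $\bar u\in(0,1)$, that $\bar\bx$ maximizes $T(\bar u,\cdot)$, and that $\bar u$ is a stationary point of $T(\cdot,\bar\bx)$. Then $(\bar u,\bar\bx)$ is a global maximizer of $T$.
\end{theorem}

\begin{proof}
Each $U(\cdot,\bw)$ is concave, because $u/(p+qu)$ is concave on $[0,1]$ for $p>0$ and $q\ge0$. By the proof of Theorem \ref{thm-DL}, $S(u)=\min_{\bw}U(u,\bw)$ for $0<u<1$, so $S$ is concave there. Since $T$ is continuous on a compact box, $S$ is continuous, and hence concave on $[0,1]$.

Let $\bar\bw$ be the shares constructed in Theorem \ref{thm-DL} at $\bar u$. The function $U(\cdot,\bar\bw)-T(\cdot,\bar\bx)$ is nonnegative, is differentiable on $(0,1)$, and vanishes at $\bar u$. Thus $\bar u$ is also a stationary point of the concave function $U(\cdot,\bar\bw)$, and so maximizes it. For all feasible $u$ and $\bx$, we obtain
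$T(u,\bx)\le U(u,\bar\bw)\le U(\bar u,\bar\bw)=T(\bar u,\bar\bx)$.
\end{proof}

The alternation can also be replaced by bisection. At a trial point $\bar u\in(0,1)$, the concave function $U(\cdot,\bar\bw)$ lies above $S$ and touches it at $\bar u$. Its slope there is
\[
\epsilon F_0-\frac{F_0}{\bar w_0}+\sum_{j=1}^R\frac{F_jG_j(G_j+\bar w_j)}{(G_j+\bar w_j+\bar w_jF_j\bar u)^2}.
\]
If the slope is positive, no maximizer of $S$ lies to the left of $\bar u$. If it is negative, none lies to the right. If it is zero, $\bar u$ is optimal.

\section{Conclusions and Future Work}
\label{sec-conclusion}
The optimal power control of Jing and Jafarkhani follows from the Cauchy--Schwarz inequality once the receiver noise is divided among the relays by water-filling. The same division handles a direct link and makes the choice of the transmitter's power split a concave problem in one variable. The explicit shares depend on the relay noises being uncorrelated. It would be interesting to know for which correlated noise models, such as those of \cite{GoJa}, they can still be written in closed form.

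\end{document}
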